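\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
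\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\qvs}{q_{\mathrm{vs}}}
\newcommand{\qac}{q_{\mathrm{ac}}}
\newcommand{\ccr}{c_{\mathrm{cr}}}
\newcommand{\Qm}{Q_{\mathrm{m}}}
\newcommand{\Qth}{Q_{\mathrm{th}}}
\newcommand{\bQm}{\bar Q_{\mathrm{m}}}
\newcommand{\bQth}{\bar Q_{\mathrm{th}}}
\newcommand{\Sev}{S_{\mathrm{ev}}}
\newcommand{\Scd}{S_{\mathrm{cd}}}
\newcommand{\Sac}{S_{\mathrm{ac}}}
\newcommand{\Scr}{S_{\mathrm{cr}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\dist}{dist}
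\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Global dynamics of moist compressible flows]{Global existence and sharp stability thresholds for moist, heat-conducting, compressible flows with phase changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B35, 35B40, 35Q35, 35Q86, 76N10}
\keywords{Global strong solutions; moist atmospheric flows; phase changes; hydrostatic equilibria; maximal $\rL^p$-$\rL^q$-regularity.}

\begin{abstract}
The heat-conducting compressible Navier-Stokes equations coupled to a micro-physics model for warm clouds are shown to possess strong solutions on all of $[0,\infty)$ which converge to equilibrium.
Previously, solutions were constructed on $[0,\tau]$ for data whose size depends on $\tau$.
If gravity is absent or weak, the cloud and rain water need not be close to an equilibrium.
For gravity of order one, unsaturated hydrostatic equilibria are stable, and for constant saturation mixing ratio a cloudy equilibrium is stable if and only if the collection rate does not exceed the fall-out rate of rain.
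This holds for layers of depth at most $2\pi$ scale heights, and the constant $2\pi$ is optimal.
The mixing ratios are assumed to be non-negative; otherwise arbitrarily small perturbations can blow up.
The main step is to show that the moisture variables have finite total variation in time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a warm cloud, water occurs as vapor, as cloud droplets and as rain.
The conversions between these forms release latent heat, and they are switched on and off at thresholds.
Their bulk description goes back to Kessler \cite{Kes:69}, and the version considered here is due to Klein and Majda \cite{KM:06} and Hittmeir and Klein \cite{HK:18}.
Let $\rho$ be the density of dry air, $u=(v,w)$ the velocity, $T$ the temperature, $P$ the pressure, and $\bq=(q_\rv,q_\rc,q_\rr)$ the mixing ratios of vapor, cloud water and rain.
With $\Dt=\dt+u\cdot\nabla$, and with the coefficients and rates specified in Section~\ref{sec:model}, the system is
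\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
\Dt\rho+\rho\mdiv u&=0,\qquad P=\rho RT,\\
\rho\Qm\Dt u-\rL u+\nabla P&=\rho q_\rr V\dz u-\rho\Qm g\ez,\\
\Qth\Dt T-\kappa\Delta T&=c_1q_\rr V\dz T-RT\mdiv u+(Q_1T+Q_2)(\Scd-\Sev),\\
\Dt q_\rv-\Delta q_\rv&=\Sev-\Scd,\\
\Dt q_\rc-\Delta q_\rc&=\Scd-\Sac-\Scr,\\
\Dt q_\rr-\Delta q_\rr-V\dz q_\rr&=Vq_\rr\dz\log\rho+\Sac+\Scr-\Sev .
\end{aligned}
\right.
\end{equation}

For a prescribed velocity, and for a velocity governed by the incompressible primitive equations, global solvability of such moisture models was proved by Hittmeir, Klein, Li and Titi \cite{HKLT:17,HKLT:20,HKLT:23}.
The compressible system \eqref{eq:sys} was first solved, locally in time, by Doppler, Klein, Liu and Titi \cite{DKLT:25}.
The work closest to ours is that of Brandt, Hieber, Ma and Z\"ochling \cite{BHMZ:25}.
They developed a local $\rL^p$-$\rL^q$-theory for $2/p+3/q<1$.
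For normalized constants, constant saturation mixing ratio and $g=0$, they also solved \eqref{eq:sys} on any given interval $[0,\tau]$ for data close to the equilibrium
\[
\bar U=(\bar\rho,0,\bar T,0,1,0),
\]
see \cite[Thm.~3.2]{BHMZ:25}.
The admissible distance to $\bar U$ depends on $\tau$.
The same is true in the subsequent result of Ma and Z\"ochling \cite{MZ:26} for the hydrostatic variant of the model.
A Hilbert space counterpart of \cite{BHMZ:25} is mentioned in \cite{MZ:26}; it was not available to us.
For dry air, by contrast, small solutions are known to exist for all times since the work of Matsumura and Nishida \cite{MN:83}, see also \cite{HMTT:19} for the $\rL^p$-$\rL^q$-setting.

Our aim is to reach $\tau=\infty$, to include gravity, and to determine the long-time behavior.
The dependence on $\tau$ in \cite{BHMZ:25} has two genuine causes.
First, there are data arbitrarily close to $\bar U$, with negative rain water, which blow up.
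Second, $\bar U$ is unstable even for non-negative mixing ratios, because any trace of rain eventually removes the whole cloud.
A global solution therefore has to be followed through an excursion of order one, which may start arbitrarily late.

We show in Theorem~\ref{thm:global} that non-negative data near $\bar U$ nevertheless lead to global solutions.
In fact, the liquid water may be far from any equilibrium, provided that its weight is small and its total amount satisfies an explicit bound.
Theorem~\ref{thm:stab} gives the exact stability criterion for hydrostatic equilibria, including the borderline case, in layers of depth at most $2\pi$ scale heights.
By Theorem~\ref{thm:deep}, the number $2\pi$ cannot be increased.

The switch terms are never linearized.
Instead, we use that water is passed on in essentially one direction, so that all conversion rates belong to $\rL^1$ in space and time.
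Such bounds are familiar from reaction-diffusion systems \cite{Pie:10}.
An interpolation inequality turns them into an $\ell^1$-bound for the maximal regularity norms of the mixing ratios on consecutive time intervals.
Hence the moisture is almost constant on all but a bounded number of these intervals, and whenever it is almost constant, the fluid contracts towards hydrostatic balance.
Continuing compressible flows step by step in time is a classical device, see Valli \cite{Val:83}.
The Lagrangian approach to the local theory is taken from \cite{BHMZ:25,HMTT:19}.

Sections~\ref{sec:model} and~\ref{sec:main} contain the model and the results.
Lagrangian coordinates and local solutions are treated in Section~\ref{sec:local}, the linearized fluid equations in Section~\ref{sec:lin}, and the a priori estimates in Section~\ref{sec:nonlin}.
The main results are proved in Sections~\ref{sec:global} and~\ref{sec:stab}.

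\section{The Coupled Model and its Equilibria}\label{sec:model}

As in \cite{BHMZ:25}, we work on $\Omega=(\R/\mathbb Z)^2\times(0,1)$ with the boundary conditions
\begin{equation}\label{eq:bc}
u=0,\qquad \dz T=0,\qquad \dz\bq=0\qquad\text{on }\Gamma\coloneqq\partial\Omega .
\end{equation}
Here $z$ is the vertical variable.
We set $\rL u=\mu\Delta u+(\mu+\lambda)\nabla\mdiv u$ with $\mu>0$ and $2\mu+\lambda>0$, and
\[
\Qm=1+q_\rv+q_\rc+q_\rr,\qquad R=R_{\mathrm d}+R_\rv q_\rv .
\]
The heat capacity $\Qth$ is an affine function of $\bq$ with positive coefficients.
The rates of evaporation, condensation, auto-conversion and collection are
\begin{align*}
\Sev&=c_{\mathrm{ev}}\frac{RT}{\Qm}(\qvs-q_\rv)^+q_\rr, &
\Scd&=c_{\mathrm{cd}}(q_\rv-\qvs)q_\rc+c_{\mathrm{cn}}(q_\rv-\qvs)^+,\\
\Sac&=c_{\mathrm{ac}}(q_\rc-\qac)^+, & \Scr&=\ccr q_\rc q_\rr .
\end{align*}
The saturation mixing ratio $\qvs=\qvs(P,T)\ge0$ is bounded and Lipschitz continuous.
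Gravity $g\ge0$ and the sedimentation velocity $V\ge0$ are constants, $Q_1,Q_2\in\R$, and all remaining constants are positive.
By the \emph{normalized system} we mean the one studied in \cite{BHMZ:25}, in which $\Qth=\Qm$ and all constants except $\mu$, $\lambda$ and $g$ equal one.

We write $U=(\rho,u,T,\bq)$ and
\[
\av f=\int_\Omega f,\qquad f^\circ=f-\av f,\qquad \av f_V=\frac{\av{\mre^{Vz}f}}{\av{\mre^{Vz}}},\qquad \omega_V=\frac{V}{1-\mre^{-V}},\qquad\omega_0=1 .
\]
Note that $\av f_V\le\omega_V\av f$ for $f\ge0$.
To a parameter
\[
E=(M,\bar T,\bar q_\rv,\bar q_\rc,\bar q_\rr,g)\in\mathcal P\coloneqq(0,\infty)^2\times[0,\infty)^4
\]
we associate the hydrostatic state
\[
U_E=(\bar\rho,0,\bar T,\bar\bq),\qquad \bar\rho(z)=\frac{M\mre^{-\beta_Ez}}{\av{\mre^{-\beta_Ez}}},\qquad \beta_E=\frac{g\bQm}{\bar R\bar T},
\]
where a bar on a coefficient means evaluation at $\bar\bq$.
Thus $\beta_E$ is the depth of the layer in scale heights.
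The state $U_E$ is an equilibrium precisely if the four rates and $V\beta_E\bar q_\rr$ vanish.
We consider two types of equilibria:
\begin{enumerate}
\item[(U)] \emph{unsaturated}: $\bar q_\rc=\bar q_\rr=0$ and $\bar q_\rv<\qvs(\bar\rho(z)\bar R\bar T,\bar T)$ for all $z\in[0,1]$;
\item[(S)] \emph{saturated}: $\qvs\equiv\bar q_\rv$, $0\le\bar q_\rc\le\qac$ and $\bar q_\rr=0$.
\end{enumerate}
If $\qvs$ is constant, every equilibrium $U_E$ without rain is of one of these types.
The state $\bar U$ is of type (S).

\section{Main Results}\label{sec:main}

Throughout, we assume
\[
2\le p<\infty,\qquad 3<q<\infty,\qquad 2/p+1/q\ne1 ,
\]
which includes the range of \cite{BHMZ:25}.
Then $\rB\coloneqq\rB^{2-2/p}_{q,p}(\Omega)\hookrightarrow\rW^{1,q}(\Omega)\hookrightarrow\rC(\overline\Omega)$.
Let $\rY$ consist of all $U\in\rW^{1,q}\times\rB^7$ with $u=0$ on $\Gamma$ and, in case $2/p+1/q<1$, also $\dz(T,\bq)=0$ on $\Gamma$.
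We call $U\in\rY$ \emph{regular} if $\rho,T,R,\Qm,\Qth>0$ on $\overline\Omega$, and \emph{physical} if in addition $q_\rv,q_\rc,q_\rr\ge0$.
For a compact interval $J$, put $\F(J)=\rL^p(J;\rL^q)$ and $\E(J)=\rW^{1,p}(J;\rL^q)\cap\rL^p(J;\rW^{2,q})$, with
\[
\|f\|_{\E(J)}=\|\dt f\|_{\F(J)}+\|f\|_{\rL^p(J;\rW^{2,q})}+\sup_J\|f\|_\rB .
\]
A \emph{solution} is a continuous curve of regular states in $\rY$ which satisfies \eqref{eq:sys} and \eqref{eq:bc}, with $\rho\in\rC^1(J;\rL^q)$ and $(u,T,\bq)\in\E(J)$ on compact intervals $J$.
By Proposition~\ref{prop:local}, every regular $U_0$ is the initial value of a unique maximal solution.
On the half line we use
\[
\|f\|_*=\|\dt f\|_{\rL^p(\R_+;\rL^q)}+\|\nabla f\|_{\rL^p(\R_+;\rW^{1,q})}+\|f\|_{\rL^\infty(\R_+;\rB)} .
\]

\begin{thm}[Global strong well-posedness]\label{thm:global}
Fix $M,\bar T,K>0$, $\bar q_\rv\ge0$, and $\ell_*\ge0$ such that
\begin{equation}\label{eq:peclet}
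c_1V\omega_V\ell_*<4\sqrt3\,\kappa .
\end{equation}
There are $\delta_*,C>0$, independent of $g$, $\ccr$, $\qac$ and $\qvs$, with the following property.
Let $E=(M,\bar T,\bar q_\rv,0,0,g)$ satisfy $\beta_E\le2\pi$, and assume that $g=0$ or that $\qvs$ depends on $T$ only.
Let $U_0$ be physical, set $\ell=\|(q_{\rc,0},q_{\rr,0})\|_\rB$ and
\[
\delta=\|\rho_0-\bar\rho\|_{\rW^{1,q}}+\|(u_0,T_0-\bar T,q_{\rv,0}-\bar q_\rv)\|_\rB+\|\qvs-\bar q_\rv\|_{\rW^{1,\infty}((0,\infty)^2)},
\]
and suppose that
\[
\delta+g\ell\le\delta_*,\qquad(1+\ccr)(\delta+\ell)\le K,\qquad\av{q_{\rc,0}+q_{\rr,0}}\le\ell_* .
\]
Then the solution exists on $[0,\infty)$, it is physical, and
\[
\|\rho-\bar\rho\|_{\rL^\infty(\R_+;\rW^{1,q})}+\|(u,T-\bar T,q_\rv-\bar q_\rv)\|_*\le C(\delta+g\ell),\qquad\|(q_\rc,q_\rr)\|_*\le C(\delta+\ell).
\]
As $t\to\infty$, it converges in $\rY$ to an equilibrium $U_{E_\infty}$.
If $q_{\rr,0}\not\equiv0$, the limit $q_\rc^\infty$ of $q_\rc$ satisfies $\ccr q_\rc^\infty\le V\beta_{E_\infty}$.
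\end{thm}

In the setting of \cite[Thm.~3.2]{BHMZ:25}, this settles the case $\tau=\infty$.

\begin{cor}\label{cor:norm}
Consider the normalized system with $\qvs\equiv0$, and let $\bar\rho,\bar T,K>0$ be constants.
\begin{enumerate}[(i)]
\item There is $\delta_0>0$ such that the solution is global and converges to an equilibrium whenever $U_0$ is physical, $\|(q_{\rc,0},q_{\rr,0})\|_\rB\le K$, $\av{q_{\rc,0}+q_{\rr,0}}\le4$ and
\[
g+\|\rho_0-\bar\rho\|_{\rW^{1,q}}+\|(u_0,T_0-\bar T,q_{\rv,0})\|_\rB\le\delta_0 .
\]
For large $K$, this covers all physical data in a neighborhood of $\bar U$.
\item If moreover $g=0$ and $q_{\rr,0}\not\equiv0$, then $q_\rc(t)\to0$ in $\rB$.
\item For $g=0$, every neighborhood of $\bar U$ contains regular data with $q_{\rr,0}<0$ whose solution blows up in finite time.
\end{enumerate}
\end{cor}

We turn to gravity of order one.
For an equilibrium of type (S), let
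\[
\Lambda_E\coloneqq\ccr\bar q_\rc-V\beta_E
\]
be the collection rate minus the fall-out rate of rain.

\begin{thm}[Sharp stability criterion]\label{thm:stab}
Let $U_E$ be an equilibrium with $\beta_E\le2\pi$.
\begin{enumerate}[(i)]
\item Let $U_E$ be of type \textup{(U)}, or of type \textup{(S)} with $\Lambda_E\le0$.
If $U_0$ is physical and $\delta=\|U_0-U_E\|_\rY$ is small enough, then the solution is global, converges in $\rY$ to an equilibrium, and
\[
\|\rho-\bar\rho\|_{\rL^\infty(\R_+;\rW^{1,q})}+\|(u,T-\bar T,\bq-\bar\bq)\|_*\le C\delta .
\]
In the borderline case \textup{(S)} with $\Lambda_E=0$, the right-hand side is to be replaced by $C\sqrt\delta$.
The convergence is exponential for type \textup{(U)}, and for type \textup{(S)} with $\Lambda_E<0<\bar q_\rc$.
\item Let $U_E$ be of type \textup{(S)} with $\Lambda_E>0$.
Then there is a neighborhood of $U_E$ in which no physical solution with $q_{\rr,0}\not\equiv0$ remains.
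\end{enumerate}
\end{thm}

\begin{thm}[Optimality of $2\pi$]\label{thm:deep}
Let $U_E$ be of type \textup{(U)} or \textup{(S)} with $\beta_E>2\pi$.
If $\kappa$ and $(2\mu+\lambda)/\kappa$ are small enough, then there are physical data arbitrarily close to $U_E$ whose solutions leave a fixed neighborhood of $U_E$ in $\rY$.
\end{thm}

\begin{rem}
(a) For type (U), the function $\qvs(P,T)$ is arbitrary.

(b) Since $\delta_*$ is independent of $\ccr$, Theorem~\ref{thm:global} also gives global solutions near unstable equilibria under gravity of order one, namely for thin clouds with $\bar q_\rc$ small and $\ccr\bar q_\rc$ of order one.

(c) We do not know whether solutions starting near an unstable equilibrium are global in general when $g\bar q_\rc$ is of order one.
Nor do we claim that \eqref{eq:peclet} is optimal.
The case $\bar T=0$ and non-constant $V$, which are admitted on finite intervals in \cite{BHMZ:25}, are not considered here.
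\end{rem}

\section{Lagrangian Coordinates and Local Strong Well-Posedness}\label{sec:local}

We use the following case of the optimal $\rL^p$-$\rL^q$ estimates of Denk, Hieber and Pr\"uss \cite{DHP:07}; for the periodic layer see also \cite[Sec.~5]{BHMZ:25}.
Let $a>0$ be continuous on $J\times\overline\Omega$.
The problems
\begin{equation}\label{eq:MR}
\dt u-a\rL u=f,\quad u|_\Gamma=0,\qquad\text{and}\qquad\dt\varphi-a\Delta\varphi=f,\quad\dz\varphi|_\Gamma=h,
\end{equation}
have unique solutions in $\E(J)$ if $f\in\F(J)$, if
\[
h\in\mathbb G(J)\coloneqq\mathrm F^{1/2-1/(2q)}_{p,q}(J;\rL^q(\Gamma))\cap\rL^p(J;\rW^{1-1/q,q}(\Gamma)),
\]
and if the initial values lie in $\rB$ and satisfy the boundary conditions whenever the traces exist.
The solutions are bounded by the data, and $\varphi\mapsto\nabla\varphi|_\Gamma$ is bounded from $\E(J)$ to $\mathbb G(J)$.
By perturbation, the bounds are uniform for $a$ in a compact set of positive continuous functions.

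The local theorem in \cite{BHMZ:25} is stated for strictly positive mixing ratios and a smaller range of exponents, so we prove the version needed here.

\begin{prop}\label{prop:local}
Every regular $U_0$ is the initial value of a unique maximal solution on some interval $[0,t_+)$.
If $U$ stays bounded in $\rY$ and $\rho,T,R,\Qm,\Qth$ stay bounded away from zero, then $t_+=\infty$.
If $U_0$ is physical, then so is $U(t)$.
\end{prop}

\begin{proof}
Let $X$ be the flow of $u$ and $f=(\tilde u,\tilde T,\tilde\bq)=(u,T,\bq)\circ X$.
Then $X=\id+\int_0^t\tilde u$ and $\tilde\rho=\rho\circ X=\rho_0/\det\nabla X$.
Since $X=\id$ on $\Gamma$, the problem becomes
\[
\dt f-\mathcal A_0f=G(f)\ \text{ in }\Omega,\qquad\tilde u=0,\quad\dz(\tilde T,\tilde\bq)=\dz X_{\mathrm h}\cdot\nabla_{\mathrm h}(\tilde T,\tilde\bq)\ \text{ on }\Gamma .
\]
Here the index $\mathrm h$ denotes horizontal components, and $\mathcal A_0$ is the diagonal operator with entries $(\rho\Qm)^{-1}\rL$, $\kappa\Qth^{-1}\Delta$ and $\Delta$, with coefficients evaluated at $t=0$.
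The function $G(f)$ is a sum of terms
\[
\bigl(a(\tilde\rho,f,\nabla X)-a(\rho_0,f_0,\mathrm{Id})\bigr)\nabla^2f\qquad\text{and}\qquad a(\tilde\rho,f,\nabla X)\,\phi,
\]
where $a$ is locally Lipschitz and $\phi$ is a component of $1$, $\nabla f$, $\nabla\tilde\rho$ or $\nabla^2X\otimes\nabla f$.

Let $t_0\le1$.
In this proof, $\E([0,t_0])$ carries the quotient norm of $\E([0,1])$.
Beyond $t_0$, we extend $G$ by zero and $X$ constantly.
Fix $\frac12-\frac1{2q}<\alpha<\frac12$.
Since $\E([0,1])$ embeds into a H\"older space on $[0,1]\times\overline\Omega$, and since $p\ge2$, there is $\gamma>0$ with
\[
\|f-f(0)\|_{\rL^\infty((0,t_0)\times\Omega)}+\|X-\id\|_{\rC^\alpha([0,1];\rW^{2,q})}\le Ct_0^\gamma\|f\|_\E .
\]
Both expressions on the left are linear in $f$, so the estimate also applies to differences.
It provides a factor $t_0^\gamma$ in the terms containing $\nabla^2f$ and, as $\nabla f\in\rL^p(\rL^\infty)$, in those containing $\nabla^2X$.
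It does so in the boundary terms as well, because functions in $\rC^\alpha([0,1];\rW^{1,q})$ are pointwise multipliers of $\mathbb G$.
The remaining terms are bounded in $\rL^\infty(\rL^q)$ and gain a factor $t_0^{1/p}$.

Hence, on $\{f:f(0)=f_0,\ \tilde u|_\Gamma=0,\ \|f\|_\E\le r\}$, the right-hand sides and their Lipschitz constants tend to zero in $\F\times\mathbb G$ as $t_0\to0$.
By \eqref{eq:MR}, there is a unique fixed point for every large $r$ and all small $t_0$.
For small $t_0$, the map $X(t)$ is a $\rW^{2,q}$-diffeomorphism of $\overline\Omega$, and we may transform back.
The time $t_0$ depends only on an upper bound for $\|U_0\|_\rY$ and on the five lower bounds.
This proves the first two assertions.

For the last one, we write the rain equation as
\begin{equation}\label{eq:rain}
\begin{gathered}
\Dt q_\rr-\Delta q_\rr-V\dz q_\rr=\alpha_\rr q_\rr+\Sac,\\
\alpha_\rr\coloneqq\ccr q_\rc+V\dz\log\rho-c_{\mathrm{ev}}\tfrac{RT}{\Qm}(\qvs-q_\rv)^+ .
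\end{gathered}
\end{equation}
Since $\alpha_\rr\in\rL^\infty(\rL^q)$ with $q>3$ and $\Sac\ge0$, testing with the negative part gives $q_\rr\ge0$.
The cloud equation has the same structure, so $q_\rc\ge0$.
Consequently,
\begin{equation}\label{eq:vapor}
\Dt q_\rv-\Delta q_\rv=-\alpha_\rv(q_\rv-\qvs),\qquad|\Scd|+\Sev=\alpha_\rv|q_\rv-\qvs|,
\end{equation}
with a bounded function $\alpha_\rv\ge0$, and $q_\rv\ge0$ follows.
\end{proof}

We record some estimates for later use.
Let $X=\id$ on $\Gamma$ and $\|X-\id\|_{\rW^{2,q}}\le\eps$, with $\eps$ small.
Then $f\mapsto f\circ X$ and its inverse are bounded on $\rL^q$, $\rW^{1,q}$, $\rW^{2,q}$ and, by interpolation, on $\rB$.
We fix a common bound $C_*\ge1$.
The chain rule, and integration along the diffeomorphisms $\id+\vartheta(X-\id)$, $0\le\vartheta\le1$, give
\begin{equation}\label{eq:comm}
\begin{aligned}
\|f\circ X-f\|_q&\le C\eps\|\nabla f\|_q,\\
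\|(\nabla f)\circ X-\nabla(f\circ X)\|_{\rW^{j,q}}&\le C\eps\|\nabla f\|_{\rW^{j,q}},\qquad j=0,1,\\
\|(\nabla^2f)\circ X-\nabla^2(f\circ X)\|_q&\le C\eps\|f\|_{\rW^{2,q}} .
\end{aligned}
\end{equation}

\section{Linear Theory}\label{sec:lin}

Fix $E\in\mathcal P$ and write $\beta=\beta_E$.
We linearize only the fluid equations, in the variables $\xi=(s,u,\theta)$ with $s=\log(\rho/\bar\rho)$ and $\theta=T/\bar T-1$.
This leads to $\dt\xi=A_E\xi$, where
\[
-A_E\xi=\begin{pmatrix}\mdiv u-\beta w\\-(\bar\rho\bQm)^{-1}\rL u-b_u\dz u+c^2(\nabla s+\nabla\theta-\beta\theta\ez)\\-k\Delta\theta-b_T\dz\theta+\sigma\mdiv u\end{pmatrix}
\]
and
\[
c^2=\frac{\bar R\bar T}{\bQm},\quad k=\frac\kappa{\bQth},\quad\sigma=\frac{\bar R}{\bQth},\quad b_u=\frac{V\bar q_\rr}{\bQm},\quad b_T=\frac{c_1V\bar q_\rr}{\bQth} .
\]
We also set $\nu=(2\mu+\lambda)/(\bar\rho(0)\bQm)$ and $\varpi=\mre^{-\beta z}$.
The operator $A_E$ acts in $\rX_0=\rW^{1,q}\times(\rL^q)^4$.
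Its domain consists of all $\xi\in\rW^{1,q}\times(\rW^{2,q})^4$ with $u=0$ and $\dz\theta=0$ on $\Gamma$.
Up to lower order terms, $A_E$ is triangular, with zero and the operators from \eqref{eq:MR} on the diagonal.
As in \cite[Prop.~7.1]{BHMZ:25}, it therefore has maximal $\rL^p$-regularity on bounded intervals and generates an analytic semigroup.
The trace space $\rX_\gamma$ is a closed subspace of $\rW^{1,q}\times\rB^4$.

The kernel of $A_E$ contains the space $\cN_E$ spanned by $(1,0,0)$ and $(\beta z,0,1)$, and
\[
|\xi|_E\coloneqq\|\nabla s-\beta\av\theta\ez\|_q+\|u\|_\rB+\bar T\|\theta^\circ\|_\rB
\]
is an equivalent norm on $\rX_\gamma/\cN_E$.

\begin{lem}\label{lem:fred}
For $\re\zeta\ge0$, the operator $\zeta-A_E$ is Fredholm of index zero.
\end{lem}

\begin{proof}
Let $\bar P=\bar\rho\bar R\bar T$.
Up to compact terms and invertible factors, the operator splits into the Neumann Laplacian and $(s,u)\mapsto(\zeta s+\mdiv u,-\rL u+\bar P\nabla s)$.
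If $\zeta\ne0$, elimination of $s$ leaves the Dirichlet problem for $-\rL-\zeta^{-1}\bar P\nabla\mdiv$.
This system is strongly elliptic because $\re\zeta^{-1}\ge0$, so it is Fredholm of index zero from $\rW^{2,q}$ to $\rL^q$, see \cite{ADN:64}.
If $\zeta=0$, we obtain, up to a compact term, the Stokes system with pressure $\bar Ps-(\mu+\lambda)\mdiv u$ and prescribed divergence.
Its kernel and cokernel are one-dimensional \cite{Cat:61}.
\end{proof}

We define
\[
\mathcal S=\{E\in\mathcal P:\bar q_\rr=0,\ \beta_E\le2\pi\}\cup\{E\in\mathcal P:g=0,\ c_1V\bar q_\rr<4\sqrt3\,\kappa\}.
\]

\begin{prop}\label{prop:lin}
For every compact set $\cK\subset\mathcal S$ there is $\tau\in\mathbb N$ such that
\begin{equation}\label{eq:contr}
|\mre^{\tau A_E}\xi|_E\le(4C_*)^{-1}|\xi|_E,\qquad\xi\in\rX_\gamma,
\end{equation}
for all $E$ in a neighborhood of $\cK$ in $\mathcal P$.
\end{prop}

\begin{proof}
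Let $E\in\mathcal S$, $\re\zeta\ge0$ and $(\zeta-A_E)\xi=(\alpha_1+\alpha_2\beta z,0,\alpha_2)\in\cN_E$.
We first show that $\xi\in\cN_E$.
Since $A_E$ commutes with horizontal averaging, we may treat separately the case of vanishing horizontal mean and the case of functions of $z$ alone.
We shall use that, for $f$ with Dirichlet or Neumann boundary conditions,
\begin{equation}\label{eq:weight}
-\re\int\varpi\,\Delta f\,\overline f=\|\nabla\phi\|_2^2-\frac{\beta^2}4\|\phi\|_2^2,\qquad\phi=\varpi^{1/2}f .
\end{equation}

\emph{Step 1: vanishing horizontal mean.}
Here $(\zeta-A_E)\xi=0$.
We test the three equations with $c^2\varpi\overline s$, $\varpi\overline u$ and $c^2\sigma^{-1}\varpi\overline\theta$.
Because $\mdiv u-\beta w=\varpi^{-1}\mdiv(\varpi u)$ and $\nabla\theta-\beta\theta\ez=\varpi^{-1}\nabla(\varpi\theta)$, the coupling terms cancel in the real part.
The term with $b_u$ vanishes, since $\beta b_u=0$.
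Thus
\[
\frac{\min\{\mu,2\mu+\lambda\}}{\bar\rho(0)\bQm}\|\nabla u\|_2^2+\frac{c^2}\sigma\re\int\varpi(-k\Delta\theta-b_T\dz\theta)\overline\theta\le0 .
\]
Functions of vanishing horizontal mean satisfy $\|\nabla_{\mathrm h}f\|_2\ge2\pi\|f\|_2$.
If $\bar q_\rr=0$, the real part of the integral is therefore at least $3\pi^2k\|\varpi^{1/2}\theta\|_2^2$, by \eqref{eq:weight}.
If $g=0$, it is at least $(k-b_T/(4\pi))\|\nabla\theta\|_2^2$, and $b_T<4\pi k$.
In both cases $u=0$ and $\theta=0$, hence $\nabla s=0$ and $s=0$.

From now on, $\xi$ depends on $z$ only.
The equation for the horizontal velocity $v$ decouples, and testing it with $\varpi\overline v$ gives $v=0$.

\emph{Step 2: the case $g=0$.}
Test with $c^2\overline{s^\circ}$, $\overline w$ and $c^2\sigma^{-1}\overline{\theta^\circ}$.
The constants $\alpha_1,\alpha_2$ drop out, and
\[
\nu\|w'\|_2^2+\frac{c^2}\sigma\Bigl(k\|\theta'\|_2^2-b_T\re\int_0^1\theta'\,\overline{\theta^\circ}\Bigr)\le0 .
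\]
Bessel's inequality for the orthonormal pair $1$, $\sqrt{12}(z-\frac12)$ yields
\[
\re\int_0^1\theta'\,\overline{\theta^\circ}=\re\Bigl(\int_0^1\theta'\cdot\int_0^1(z-\tfrac12)\overline{\theta'}\Bigr)\le\frac1{4\sqrt3}\|\theta'\|_2^2 .
\]
Since $b_T<4\sqrt3\,k$, we get $w=0$, $\theta'=0$ and then $s'=0$.

\emph{Step 3: the case $\bar q_\rr=0$.}
Let $\zeta=0$.
Integrating the third equation gives $\alpha_2=0$, and integrating the first against $\varpi$ gives $\alpha_1=0$.
Then $(\varpi w)'=0$, so $w=0$, $\theta$ is constant, and $s'=\beta\theta$.
Thus $\xi\in\cN_E$.

Let $\zeta\ne0$.
After subtracting an element of $\cN_E$, we may assume $\alpha_1=\alpha_2=0$.
Then $\av\theta=0$, so $\theta=\psi'$ with $\psi(0)=\psi(1)=0$.
We integrate the third equation from $0$ to $z$, and we insert $s=-\zeta^{-1}(w'-\beta w)$ into the second.
This gives
\begin{equation}\label{eq:1d}
\zeta\psi-k\psi''+\sigma w=0,\qquad\zeta^2\varpi w-\nu\zeta w''-c^2(\varpi\chi')'=0,\qquad\chi\coloneqq w-\zeta\psi .
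\end{equation}
The form \eqref{eq:weight} is indefinite under Neumann conditions, so we do not use the natural energy.
Instead, we test the second equation with $\zeta^{-1}\overline\chi$:
\[
\zeta\int\varpi w\overline\chi+\nu\int w'\overline{\chi'}+\frac{c^2}\zeta\int\varpi|\chi'|^2=0 .
\]
The first equation in \eqref{eq:1d} and its derivative show that
\begin{align*}
\zeta\int\varpi w\overline\chi&=\zeta\int\varpi|w|^2+\frac{|\zeta|^2}\sigma\Bigl(\zeta\int\varpi|\psi|^2-k\int\varpi\psi''\overline\psi\Bigr),\\
\int w'\overline{\chi'}&=\|w'\|_2^2+\frac1\sigma\bigl(|\zeta|^2\|\theta\|_2^2+k\overline\zeta\|\theta'\|_2^2\bigr).
\end{align*}
Now \eqref{eq:weight} is applied to $\psi$, which satisfies Dirichlet conditions, and $\beta^2/4\le\pi^2$.
So every term has non-negative real part.
Hence $w=0$, $\theta=0$ and $s=0$.

\emph{Step 4: conclusion.}
By Lemma~\ref{lem:fred} and Steps 1--3, the operator induced by $\zeta-A_E$ modulo $\cN_E$ is invertible for $\re\zeta\ge0$.
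The induced semigroup is analytic, so it decays exponentially on $\rX_0/\cN_E$ and on $\rX_\gamma/\cN_E$.
Let $n_E(t)$ be its norm with respect to $|\cdot|_E$.
This norm can be computed on the complement $\{\av s=\av\theta=0\}$ of $\cN_E$, which is independent of $E$.
By maximal regularity, it is therefore continuous in $E\in\mathcal P$.
Cover $\cK$ by finitely many open sets on each of which $n_E(t_i)<(4C_*)^{-1}$ for some $t_i\in\mathbb N$.
As $n_E$ is submultiplicative, we may take for $\tau$ the product of the $t_i$.
\end{proof}

Beyond $2\pi$, the conduction term of the model amplifies the lowest vertical acoustic mode.

\begin{prop}\label{prop:over}
Let $\bar q_\rr=0$ and $\beta>2\pi$.
If $k$ and $\nu/k$ are small enough, then $A_E$ has an eigenvalue with positive real part.
\end{prop}

\begin{proof}
Consider any sequence with $k\to0$ and $\nu/k\to0$.
Let $\cB=-\dz^2$ on $(0,1)$ with Dirichlet conditions, and put
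\[
\omega^2=(1+\sigma)c^2(\pi^2+\beta^2/4),\qquad\chi_0=\mre^{\beta z/2}\sin\pi z .
\]
For $\zeta$ in a small disc around $i\omega$, the operators $\mathcal R=((1+\sigma)\zeta+k\cB)^{-1}$ are uniformly bounded on $\rH^1_0$.
They converge strongly to $((1+\sigma)i\omega)^{-1}$ as $(k,\zeta)\to(0,i\omega)$.
The first equation in \eqref{eq:1d} is solved by
\[
\psi=-\sigma\mathcal R\chi,\qquad w=\chi+\zeta\psi=(1+\sigma)^{-1}(1+\sigma k\cB\mathcal R)\chi .
\]
The second one then reads $\cT(\zeta)\chi=0$, where $\cT(\zeta)\colon\rH^1_0\to\rH^{-1}$ is given by
\begin{gather*}
\cT(\zeta)=\cT_0(\zeta)+\frac{\sigma k\zeta^2}{1+\sigma}\varpi\cB\mathcal R+\nu\zeta\cB(1-\sigma\zeta\mathcal R),\\
\cT_0(\zeta)\chi=-c^2(\varpi\chi')'+\frac{\zeta^2}{1+\sigma}\varpi\chi .
\end{gather*}
Thus $\|\cT-\cT_0\|=O(k)$, and both operators are holomorphic in $\zeta$ and Fredholm of index zero.
The kernel of $\cT_0(i\omega)$ is spanned by $\chi_0$, and $\cT_0$ is invertible in a punctured neighborhood of $i\omega$.
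On any small circle around $i\omega$, the inverses $\cT^{-1}$ are therefore bounded as $k\to0$.
If $\cT$ were invertible inside the circle along a subsequence, the maximum principle would bound $\cT(i\omega)^{-1}$, contradicting $\cT(i\omega)\chi_0\to0$.

So there are $\zeta_k\to i\omega$ and $\chi_k\ne0$ with $\cT(\zeta_k)\chi_k=0$.
Since $\cT_0(i\omega)$ is Fredholm, we can normalize them such that $\chi_k\to\chi_0$ in $\rH^1_0$.
We have $\int\varpi\chi_0^2=\frac12$ and $\int\varpi\chi_0\cB\chi_0=\frac12(\pi^2-\beta^2/4)$.
Pairing the equation with $\chi_0$ thus gives
\[
(\zeta_k^2+\omega^2)(1+o(1))+\frac{i\omega\sigma k}{1+\sigma}\Bigl(\pi^2-\frac{\beta^2}4\Bigr)=o(k),
\]
that is,
\[
\zeta_k=i\omega+\frac{\sigma k}{2(1+\sigma)}\Bigl(\frac{\beta^2}4-\pi^2\Bigr)+o(k).
\]
As $\nu\zeta_k+c^2\varpi\ne0$, the solution $(w,\psi)$ of \eqref{eq:1d} is smooth, and $\psi''=0$ at $z=0,1$.
Hence $s=-\zeta_k^{-1}(w'-\beta w)$, $u=w\ez$ and $\theta=\psi'$ define an eigenvector.
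\end{proof}

\section{Nonlinear Estimates}\label{sec:nonlin}

In this section, $U$ is a physical solution, $\cK\subset\mathcal S$ is compact, and $\tau$ is given by Proposition~\ref{prop:lin}.
Constants may depend on $\cK$ and $\tau$.
They do not depend on time, on $g$, $\qac$ and $\qvs$, or, unless stated, on $\ccr$.

We compare $U(t)$ with the hydrostatic state belonging to
\[
E(t)=\bigl(\av\rho,\av T,\av{q_\rv},\av{q_\rc},\av{q_\rr}_V,g\bigr)(t),\qquad\beta(t)=\beta_{E(t)},
\]
where $\av\rho$ is constant in time.
The distance of the fluid from balance is
\[
d(t)=\|\nabla\log\rho+\beta(t)\ez\|_q+\|u\|_\rB+\|T^\circ\|_\rB .
\]
A \emph{window} is an interval $J=[t_0,t_1]$ of length at most $\tau$.
The seminorm
\[
[f]_J=\|f^\circ\|_{\E(J)}+\|\dt\av f\|_{\rL^p(J)}
\]
is equivalent to $\|f-\av{f(t_0)}\|_{\E(J)}$.
We set
\begin{gather*}
a_J=\sup_Jd+\|u\|_{\E(J)}+[T]_J,\qquad m_J=[q_\rv]_J+[q_\rc]_J+[q_\rr]_J,\\
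F_J=\|\Scd\|_{\F(J)}+\|\Sev\|_{\F(J)}+[q_\rv]_J+g\,m_J .
\end{gather*}
Given $t>0$, we split $[0,t]$ into the windows $J_n=[n\tau,\min\{(n+1)\tau,t\}]$ with $0\le n\tau<t$, and we define
\begin{gather*}
[f]=\sum_n[f]_{J_n},\qquad\|h\|_\Sigma=\sum_n\|h\|_{\F(J_n)},\qquad\Osc h=\sum_n\osc_{J_n\times\Omega}h,\\
\fa=\sum_na_{J_n},\qquad\fm=\sum_nm_{J_n},\qquad\fs=\|\Scd\|_\Sigma+\|\Sev\|_\Sigma+[q_\rv].
\end{gather*}
Suprema and $\rL^1$-norms without further specification refer to $[0,t]$ or $[0,t]\times\Omega$.
Clearly,
\begin{equation}\label{eq:basic}
\Osc f+\sup\|f-\av{f(0)}\|_\rB\le C[f],\qquad\int_0^t\bigl(d+\|u\|_{\rW^{1,\infty}}\bigr)\le C\fa .
\end{equation}

The functions $\fa$ and $\fm$ are non-decreasing and left-continuous in $t$.
When a new window opens, its initial contribution is at most that of the preceding one, so $\fa(t+)\le2\fa(t)$ and $\fm(t+)\le2\fm(t)$.
A continuity argument therefore closes if the assumed bounds on $\fa$ and $\fm$ are improved by a factor $3$.
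Note also that $\fa(0+)\le2d(0)$ and $\fm(0+)=\sum_j\|q_{j,0}^\circ\|_\rB$.

\subsection{Estimates for the fluid}

For fixed $E\in\mathcal P$, the variables $\xi=(s,u,\theta)$ of Section~\ref{sec:lin} satisfy
\begin{equation}\label{eq:pert}
\begin{aligned}
\Dt s+\mdiv u-\beta_Ew&=0,\\
\Dt u-\frac{\rL u}{\rho\Qm}-\frac{Vq_\rr}{\Qm}\dz u+\frac{RT}{\Qm}\nabla s+\frac{R\bar T}{\Qm}(\nabla\theta-\beta_E\theta\ez)&=f_u,\\
\Dt\theta-\frac\kappa{\Qth}\Delta\theta-\frac{c_1Vq_\rr}{\Qth}\dz\theta+\frac{RT}{\bar T\Qth}\mdiv u&=f_\theta,
\end{aligned}
\end{equation}
where
\begin{align*}
f_u&=-\Qm^{-1}\Bigl(T\nabla R+\bigl(g(\Qm-\bQm)-\beta_E\bar T(R-\bar R)\bigr)\ez\Bigr),\\
f_\theta&=(\bar T\Qth)^{-1}(Q_1T+Q_2)(\Scd-\Sev).
\end{align*}
Thus variations of the liquid water force the fluid only through their weight.
We write
\[
\|\xi\|_J=\sup_J\|s\|_{\rW^{1,q}}+\|(u,\theta)\|_{\E(J)} .
\]

\begin{lem}\label{lem:any}
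Let $J=[t_0,t_1]$ be a window, $E=E(t_0)$, and
\[
g+\sup_J\bigl(\|\log\rho\|_{\rW^{1,q}}+\|T^{-1}\|_\infty\bigr)+\|(u,T,\bq)\|_{\E(J)}\le K_0 .
\]
Then $\|(f_u,f_\theta)\|_{\F(J)}\le C(K_0)F_J$ and $\|\xi\|_J+a_J\le C(K_0)(d(t_0)+F_J)$.
\end{lem}

\begin{proof}
The first estimate is immediate.
The coefficients $(\rho\Qm)^{-1}$ and $\kappa/\Qth$ are bounded from below and are bounded in $\rL^\infty(J;\rW^{1,q})\cap\rW^{1,p}(J;\rL^q)$.
Extended constantly to $[t_0,t_0+\tau]$, they range over a compact set of positive continuous functions.
Let $\phi=\|\nabla s\|_q+\|(u,\theta)\|_\rB$.
All lower order terms on the left of the last two equations in \eqref{eq:pert}, including the convective ones, are bounded in $\rL^q$ by $C\phi$.
So \eqref{eq:MR} gives
\[
\|(u,\theta)\|_{\E([t_0,t'])}^p\le C\Bigl(d(t_0)^p+F_J^p+\int_{t_0}^{t'}\phi^p\Bigr),\qquad t'\in J .
\]
Since $\int_J\|\nabla u\|_\infty\le C$, the transport equation for $s$ yields
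\[
\|\nabla s(t')\|_q\le C\bigl(d(t_0)+\|u\|_{\E([t_0,t'])}\bigr).
\]
Now apply Gronwall's inequality to $\phi^p$.
Finally, $\|s\|_{\rW^{1,q}}\le C\|\nabla s\|_q$, because $\av\rho=\av{\bar\rho}$ forces $s$ to vanish somewhere, and $|\beta(t')-\beta_E|\le C([T]_J+g\,m_J)$.
\end{proof}

In the next lemma only $s$ and $u$ are transformed, so that all boundary conditions stay homogeneous.

\begin{lem}\label{lem:lagr}
Let $E$ lie in a compact subset of $\mathcal P$, and let $J$ be a window.
Suppose that $\dt X=u\circ X$ on $J$, that $X=\id$ on $\Gamma$, and that
\[
\sup_J\|X-\id\|_{\rW^{2,q}}+\sup_J\|\bq-\bar\bq\|_\infty+\|\xi\|_J\le\eps
\]
with $\eps$ small.
Then $\tilde\xi=(s\circ X,u\circ X,\theta)$ satisfies
\[
\|\dt\tilde\xi-A_E\tilde\xi\|_{\rL^p(J;\rX_0)}\le C\bigl(\eps\|\xi\|_J+\|(f_u,f_\theta)\|_{\F(J)}\bigr).
\]
\end{lem}

\begin{proof}
Compose the first two equations in \eqref{eq:pert} with $X$, which turns $\Dt$ into $\dt$.
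The remainder in the first equation is $\mdiv(u\circ X)-(\mdiv u)\circ X$, which is estimated in $\rW^{1,q}$ by \eqref{eq:comm}.
In the other two, the coefficients differ from those of $A_E$ by $O(\eps)$ in $\rL^\infty$.
The remaining errors are $u\cdot\nabla\theta$, the differences between derivatives of $(s,u)\circ X$ and composed derivatives of $(s,u)$, and the terms $f\circ X-f$ for $f\in\{\theta,\nabla\theta,\mdiv u\}$.
By \eqref{eq:comm}, each is bounded in $\F(J)$ by $C\eps\|\xi\|_J$.
\end{proof}

\begin{lem}\label{lem:good}
There is $\eps_1>0$ such that, if $J=[t_0,t_0+\tau]$, $\dist(E(t_0),\cK)\le\eps_1$ and $a_J+m_J\le\eps_1$, then
\[
d(t_0+\tau)\le\tfrac12d(t_0)+CF_J .
\]
\end{lem}

\begin{proof}
Let $E=E(t_0)$ and $t_1=t_0+\tau$, and let $X$ be the flow of $u$ with $X(t_0)=\id$.
Lemma~\ref{lem:any} applies with $K_0$ depending on $\cK$ only, and Lemma~\ref{lem:lagr} applies with $\eps=C\eps_1$.
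Since $|\xi(t_0)|_E=d(t_0)$, maximal regularity and \eqref{eq:contr} give
\[
|\tilde\xi(t_1)|_E\le(4C_*)^{-1}d(t_0)+C(\eps_1\|\xi\|_J+F_J).
\]
Moreover,
\[
\beta(t_1)=\frac{\beta_E}{1+\av{\theta(t_1)}}+O(g\,m_J)=\beta_E-\beta_E\av{\theta(t_1)}+O(\eps_1\|\xi\|_J+F_J).
\]
By \eqref{eq:comm} and Lemma~\ref{lem:any}, we conclude that
\[
d(t_1)\le C_*|\tilde\xi(t_1)|_E+C(\eps_1\|\xi\|_J+F_J)\le(\tfrac14+C\eps_1)d(t_0)+CF_J .\qedhere
\]
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{eq:H}
\fa\le\eps_0\qquad\text{and}\qquad\dist(E(t'),\cK)\le\eps_0\quad\text{for }0\le t'\le t .\tag{H}
\end{equation}
Here $\eps_0=\eps_0(\cK)\le\eps_1/2$ is so small that \eqref{eq:H} bounds $\rho$ and $T$ from below and permits the absorption in Lemma~\ref{lem:heat}.

\begin{prop}\label{prop:fluid}
If $\fm\le K_1$, then $\fa\le C(K_1)(d(0)+\fs+g\fm)$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:any} applies on all windows, with $K_0$ depending on $K_1$.
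There are at most $n_0=K_1/\eps_0$ windows with $m_{J_n}>\eps_0$.
By Lemmas~\ref{lem:any} and~\ref{lem:good}, on all windows of full length
\[
d((n+1)\tau)\le\gamma_nd(n\tau)+CF_{J_n},
\]
where $\gamma_n=\frac12$, except for at most $n_0$ indices with $\gamma_n=C\ge1$.
Any product of $j$ consecutive factors $\gamma_n$ is thus at most $(2C)^{n_0}2^{-j}$.
It follows that $\sum_nd(n\tau)\le C(d(0)+\sum_nF_{J_n})$.
Now use Lemma~\ref{lem:any} again, together with $\sum_nF_{J_n}=\fs+g\fm$.
\end{proof}

\subsection{Estimates for the moisture}

\begin{lem}\label{lem:heat}
Let $W\in\{0,V\}$, and let $f\in\E([0,t])$ solve $\Dt f-\Delta f-W\dz f=h$ with $\dz f=0$ on $\Gamma$.
Then
\[
[f]\le C\bigl(\|f(0)^\circ\|_\rB+\|h\|_\Sigma\bigr),
\]
and the same holds if both sums over $n$ are replaced by suprema.
Moreover,
\begin{equation}\label{eq:bal}
\dt\av f_W=\av{h+(\mdiv u+Ww)f}_W ,
\end{equation}
and for $W=0$ we have
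\begin{equation}\label{eq:kato}
\dt\av{f^+}\le\av{h\mathbf 1_{\{f>0\}}}+\|\mdiv u\|_\infty\av{f^+}.
\end{equation}
\end{lem}

\begin{proof}
The operator $\Delta+W\dz=\mre^{-Wz}\mdiv(\mre^{Wz}\nabla\,\cdot\,)$ is self-adjoint and non-positive for the weight $\mre^{Wz}$.
Its resolvent is compact and its kernel consists of the constants.
Hence its analytic semigroup decays exponentially on the trace space modulo constants.
Decomposing the right-hand side according to the windows and using maximal regularity on each of them, we find $\gamma>0$ with
\[
[f]_{J_n}\le C\mre^{-\gamma n}\|f(0)^\circ\|_\rB+C\sum_{j\le n}\mre^{-\gamma(n-j)}\|h-u\cdot\nabla f\|_{\F(J_j)} .
\]
After summing or taking the supremum, the term $\|u\cdot\nabla f\|_{\F(J_j)}\le C\eps_0[f]_{J_j}$ is absorbed.
Integration by parts gives \eqref{eq:bal}, and testing with monotone approximations of $\mathbf 1_{\{f>0\}}$ gives \eqref{eq:kato}.
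\end{proof}

The following inequality converts mass balances into summable strong norms.

\begin{lem}\label{lem:interp}
For $h\in\rC([0,t]\times\overline\Omega)$ and $\eps>0$,
\[
\|h\|_\Sigma\le\eps\bigl(\|h(0)\|_\infty+\Osc h\bigr)+C_\eps\|h\|_{\rL^1} .
\]
\end{lem}

\begin{proof}
Let $h_n$, $o_n$ and $i_n$ be the supremum of $|h|$, the oscillation of $h$ and the integral of $|h|$ on $J_n\times\Omega$.
With $r=\max\{p,q\}$, we have
\[
\|h\|_{\F(J_n)}\le Ch_n^{1-1/r}i_n^{1/r}\le\tfrac\eps2h_n+C_\eps i_n .
\]
Furthermore, $h_0\le\|h(0)\|_\infty+o_0$.
For $n\ge1$, the window $J_{n-1}$ has full length and meets $J_n$, so $h_n\le i_{n-1}/\tau+o_{n-1}+o_n$.
Now sum over $n$.
\end{proof}

\begin{lem}[Vapor]\label{lem:vapor}
Assume that $g=0$ or that $\qvs$ depends on $T$ only.
For a constant $\bar q_\rv$, put $\delta_\rv=\|q_{\rv,0}-\bar q_\rv\|_\rB+\|\qvs-\bar q_\rv\|_{\rW^{1,\infty}}$.
If $\fm\le K_1$, then $\fs\le C(K_1)\delta_\rv$.
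\end{lem}

\begin{proof}
In this proof, $\qvs$ stands for $\qvs(P,T)$ along the solution, and $y=q_\rv-\qvs$.
The solution is bounded, so $0\le\alpha_\rv\le C$ in \eqref{eq:vapor}.
The maximum principle gives $|q_\rv-\bar q_\rv|+|y|\le C\delta_\rv$.
We have $\Osc T\le C\fa$.
If $g=0$, then $|\rho-\av\rho|\le Cd$, and so $\Osc P\le C(\fa+\fm)$.
In either case, $\Osc\qvs\le C\delta_\rv$.

Let $k_n$ be a value of $\qvs$ on $J_n\times\Omega$.
Applying \eqref{eq:kato} to $\pm(q_\rv-k_n)$, we obtain on $J_n$
\[
\dt\av{|q_\rv-k_n|}+\av{\alpha_\rv|y|}\le C\osc_{J_n\times\Omega}\qvs+C\delta_\rv\|\mdiv u\|_\infty .
\]
Since $\sum_n|k_{n+1}-k_n|\le2\Osc\qvs$, integration and summation yield
\[
\|\Scd\|_{\rL^1}+\|\Sev\|_{\rL^1}\le C\delta_\rv .
\]
Both rates are sums of products of $y$, $y^+$ or $(-y)^+$ with smooth functions of $(T,\bq)$.
Therefore
\[
\Osc\Scd+\Osc\Sev\le C\Osc y+C\delta_\rv(\fa+\fm)\le C([q_\rv]+\delta_\rv).
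\]
Lemmas~\ref{lem:heat} and~\ref{lem:interp} now give $\fs\le C\eps[q_\rv]+C_\eps\delta_\rv$, and we choose $\eps$ small.
\end{proof}

We denote the total production of rain and the maximum of rain by
\[
N=\|\Sac+\Scr\|_{\rL^1},\qquad H=\sup q_\rr .
\]
The constants in the next lemma do not depend on a bound for $\fm$.

\begin{lem}[Liquid water]\label{lem:liquid}
We have $\sup q_\rc\le\|q_{\rc,0}\|_\infty+C\fs$ and
\begin{gather}
\Bigl|\av{q_\rc(t)}+N-\av{q_{\rc,0}}-\int_0^t\av{\Scd}\Bigr|\le C\fa\min\{\sup q_\rc,\fm\},\label{eq:cloudmass}\\
\av{q_\rr(t)}_V+\int_0^t\av{V\beta q_\rr+\Sev}_V\le\omega_V\bigl(\av{q_{\rr,0}}+N\bigr)+C\fa H .\label{eq:rainmass}
\end{gather}
If $\ccr(\sup q_\rc+\sup\av{q_\rr})\le K_2$, then
\begin{equation}\label{eq:TV}
\fm+H\le C(K_2)\bigl(\|q_{\rc,0}^\circ\|_\rB+\|q_{\rr,0}\|_\rB+\|\Sac(0)\|_\infty+\fs+N+\fa H\bigr).
\end{equation}
\end{lem}

\begin{proof}
By comparison, $q_\rc$ lies below the solution of $\Dt f-\Delta f=|\Scd|$ with Neumann conditions and constant initial value $\|q_{\rc,0}\|_\infty$.
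The first claim thus follows from Lemma~\ref{lem:heat} and \eqref{eq:basic}.
Estimate \eqref{eq:cloudmass} follows from \eqref{eq:bal}, since $\av{q_\rc\mdiv u}=\av{q_\rc^\circ\mdiv u}$.
In the rain equation we write
\[
Vq_\rr\dz\log\rho=-V\beta q_\rr+h_\rr,\qquad\|h_\rr\|_\Sigma\le C\fa H,
\]
and \eqref{eq:bal} gives \eqref{eq:rainmass}.

Let $Z$ be the bracket in \eqref{eq:TV}.
By Lemma~\ref{lem:heat},
\[
\fm\le C\bigl(Z+\|\Sac+\Scr\|_\Sigma+\|V\beta q_\rr\|_\Sigma\bigr).
\]
We apply Lemma~\ref{lem:interp} to the last two terms.
Their initial values are bounded by $CZ$, and so are their $\rL^1$-norms, by \eqref{eq:rainmass}.
On a window starting at $t_0$,
\[
\bigl|q_\rc q_\rr-\av{q_\rc(t_0)}\av{q_\rr(t_0)}\bigr|\le q_\rc\bigl|q_\rr-\av{q_\rr(t_0)}\bigr|+\av{q_\rr(t_0)}\bigl|q_\rc-\av{q_\rc(t_0)}\bigr|,
\]
so $\Osc(\Sac+\Scr)\le C(1+K_2)\fm$.
Similarly, $\Osc(\beta q_\rr)\le C(\fm+\fa H)$, because $\Osc\beta\le C(\fa+\fm)$, while $\beta$ and $\av{q_\rr}$ are bounded by \eqref{eq:H}.
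Thus $\fm\le C\eps\fm+C_\eps Z$, and we choose $\eps$ small.
Finally, $H\le C(\|q_{\rr,0}\|_\rB+\fm)$ by \eqref{eq:basic}.
\end{proof}

\section{Global Strong Well-Posedness}\label{sec:global}

We begin with two observations on the long-time behavior of physical solutions.

\begin{lem}\label{lem:conv}
If \eqref{eq:H} holds and $\fm$ is bounded for $t<t_+$, then $t_+=\infty$ and $U(t)$ converges in $\rY$ to an equilibrium $U_{E_\infty}$.
\end{lem}

\begin{proof}
Proposition~\ref{prop:local} gives $t_+=\infty$.
Since $\sum_n(a_{J_n}+m_{J_n})<\infty$, the parameter $E(t)$ has a limit $E_\infty$, and $d(t)+\|\bq(t)^\circ\|_\rB\to0$.
Hence $U(t)\to U_{E_\infty}$.
The left-hand sides of the three moisture equations tend to zero in $\F(J_n)$, so their right-hand sides vanish at $U_{E_\infty}$.
Thus $U_{E_\infty}$ is an equilibrium.
\end{proof}

\begin{lem}\label{lem:log}
Let $U_E$ satisfy $\qvs(\bar\rho\bar R\bar T,\bar T)=\bar q_\rv$ in $\Omega$ and $\ccr\bar q_\rc>V\beta_E$.
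Then no physical solution with $q_{\rr,0}\not\equiv0$ stays in a sufficiently small neighborhood of $U_E$ from some time on.
\end{lem}

\begin{proof}
Such a solution would be global, by Proposition~\ref{prop:local}.
The function $q_\rr$ lies above the solution of \eqref{eq:rain} with $\Sac$ omitted.
The latter is strictly positive on $\overline\Omega$ for $t>0$, by even reflection and the parabolic Harnack inequality, which holds for bounded drifts and potentials in $\rL^\infty(\rL^q)$, see \cite{AS:67}.
Dividing \eqref{eq:rain} by $q_\rr$, we get
\[
\dt\av{\log q_\rr}_V\ge\bigl\langle|\nabla\log q_\rr|^2-u\cdot\nabla\log q_\rr+\alpha_\rr\bigr\rangle_V\ge\av{\alpha_\rr}_V-\tfrac14\|u\|_\infty^2 .
\]
Near $U_E$, the right-hand side exceeds $\frac12(\ccr\bar q_\rc-V\beta_E)>0$.
This contradicts the boundedness of $q_\rr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\cK=\cK_1\cup\cK_2$, where
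\begin{align*}
\cK_1&=\{E'=(M,\bar T,\bar q_\rv,0,0,g')\in\mathcal P:\beta_{E'}\le2\pi\},\\
\cK_2&=\{(M,\bar T,\bar q_\rv,x,x',0):0\le x\le\ell_*,\ 0\le x'\le\omega_V\ell_*\}.
\end{align*}
By \eqref{eq:peclet}, this is a compact subset of $\mathcal S$.
Note that $g$ is bounded, since $E\in\cK_1$.
Put $b=\delta+\ell\le K$.
If $b=0$, the solution is stationary, so let $b>0$.
Suppose that
\begin{equation}\label{eq:boot}
\fm\le C_1b,\qquad\fa\le\eta,\qquad\dist(E(t'),\cK)\le\eps_0\quad\text{for }t'\le t .
\end{equation}
Here $C_1\ge1$ will be chosen below, $\eta=\min\{\eps_0,1/C_1\}$, and $\delta_*$ is chosen last.
The constants denoted by $C$ are independent of $C_1$.

\emph{Step 1: moisture.}
If $C_1b\le1$, Lemma~\ref{lem:vapor} with $K_1=1$ gives $\fs\le Cb$.
If $C_1b>1$, it gives $\fs\le C(C_1)\delta_*\le1/C_1\le b$ for small $\delta_*$.
So $\fs\le Cb$ in both cases.
By \eqref{eq:basic}, we have $H\le CC_1b$, and hence $\fa H\le Cb$.
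Lemma~\ref{lem:liquid} now yields successively
\begin{equation}\label{eq:sizes}
\sup q_\rc\le Cb,\qquad N\le Cb,\qquad\sup\av{q_\rr}\le Cb .
\end{equation}
Therefore \eqref{eq:TV} applies with $K_2=CK$.
It gives $\fm\le C_0b$ with $C_0$ independent of $C_1$.
We may assume that $C_0\ge1$ and $\fm(0+)\le C_0b$, and we fix $C_1=3C_0$.
From now on, constants may depend on $C_1$.

\emph{Step 2: fluid.}
Since $|\beta(0)-\beta_E|\le C(\delta+g\ell)$, we have $d(0)\le C(\delta+g\ell)$.
Lemma~\ref{lem:vapor} and Proposition~\ref{prop:fluid} give
\begin{equation}\label{eq:small}
\fs\le C\delta,\qquad\fa\le C(\delta+g\ell).
\end{equation}
In particular, $\fa\le\eta/3$ for small $\delta_*$.

\emph{Step 3: the parameter.}
By \eqref{eq:basic} and \eqref{eq:small}, the means $(\av\rho,\av T,\av{q_\rv})$ stay within $C\delta_*$ of $(M,\bar T,\bar q_\rv)$.
By \eqref{eq:cloudmass} and \eqref{eq:rainmass},
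\[
\av{q_\rc}\le\ell_*+C\delta_*,\qquad\av{q_\rr}_V\le\omega_V\ell_*+C\delta_* .
\]
If $g\le\sqrt{\delta_*}$, then $E(t')$ is thus within $C\sqrt{\delta_*}$ of $\cK_2$.
Otherwise $\ell\le\sqrt{\delta_*}$, and by \eqref{eq:sizes} it is within $C\sqrt{\delta_*}$ of $\cK_1$.
So its distance to $\cK$ is at most $\eps_0/2$ for small $\delta_*$.

\emph{Step 4: conclusion.}
The same bounds on the data show that \eqref{eq:boot} holds for small $t$.
By Steps 1--3, it then holds for all $t<t_+$.
Lemma~\ref{lem:conv} gives global existence and convergence.
The asserted estimates follow from \eqref{eq:basic}, \eqref{eq:boot}, \eqref{eq:small}, the embedding $\ell^1\hookrightarrow\ell^p$, and $|\beta(t)-\beta_E|\le C(\delta+g\ell)$.
Finally, if $q_\rc^\infty>0$, then $\Scd=0$ forces the limit to be saturated everywhere.
The last assertion therefore follows from Lemma~\ref{lem:log}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
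Since $4\omega_1<6.4<4\sqrt3$, condition \eqref{eq:peclet} holds with $\ell_*=4$.
The hydrostatic density of mass $\bar\rho$ differs from the constant $\bar\rho$ by $O(g)$ in $\rW^{1,q}$.
So (i) and (ii) follow from Theorem~\ref{thm:global}.

For (iii), let $x_0>0$ be small and put
\[
U(t)=(\bar\rho,0,\bar T,0,1+x(t),-x(t)),\qquad x(t)=\frac{x_0}{1-x_0t}.
\]
Then $\Qm=\Qth=2$, $\Scd=\Sev=0$ and $\Sac+\Scr=x-(1+x)x=-x^2=-x'$.
Hence $U$ is a solution, and it blows up at $t=1/x_0$.
\end{proof}

\section{Stability and Instability of Hydrostatic Equilibria}\label{sec:stab}

\subsection{Proof of Theorem~\ref{thm:stab}}

Part (ii) is contained in Lemma~\ref{lem:log}.
For (i), let $\cK=\{E\}$.
Constants may now depend on all parameters of the model, and $\gamma$ denotes small positive constants.
Suppose that $\fa+\fm\le\eta$ and $\delta\le\eta$, with $\eta$ small.
Then $\|U-U_E\|_\rY\le C(\delta+\fa+\fm)\le C\eta$ on $[0,t]$, so \eqref{eq:H} holds.
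Proposition~\ref{prop:fluid} and \eqref{eq:TV}, in which $\fa H$ is absorbed, give
\begin{equation}\label{eq:star}
\fa+\fm+H\le C(\delta+\fs+N).
\end{equation}
We show that $\fs+N\le C\delta$, or $\fs+N\le C\sqrt\delta$ in the borderline case.
For small $\delta$, this closes the continuity argument and proves the asserted estimate, and Lemma~\ref{lem:conv} gives the convergence.

\emph{Step 1: type \textup{(U)}.}
Near $U_E$ we have
\[
\Sac=0,\qquad\gamma q_\rc\le-\Scd\le Cq_\rc,\qquad\gamma q_\rr\le\Sev\le Cq_\rr .
\]
The maximum principle gives $\sup q_\rc\le C\delta$.
Hence $N+\|q_\rc\|_{\rL^1}\le C\delta$ by \eqref{eq:cloudmass}, and $\|q_\rr\|_{\rL^1}\le C(\delta+\eta H)$ by \eqref{eq:rainmass}.
Lemmas~\ref{lem:heat} and~\ref{lem:interp} yield
\[
\fs\le C(\delta+\|q_\rc+q_\rr\|_\Sigma)\le C\eps\fm+C_\eps(\delta+\eta H).
\]
We insert \eqref{eq:star} and choose first $\eps$ and then $\eta$ small.
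This gives $\fs\le C\delta$.

\emph{Step 2: type \textup{(S)}, the rain balance.}
Lemma~\ref{lem:vapor} gives $\fs\le C\delta$, so $\sup q_\rc\le\bar q_\rc+C\delta$.
If $\bar q_\rc=0$, then \eqref{eq:cloudmass} shows that $N\le C\delta$, and we are done.
Let $\bar q_\rc>0$.
Since $\bar q_\rc\le\qac$, we have $\sup\Sac\le C\delta$, and \eqref{eq:kato} for $f=q_\rc-\qac$ gives $\|\Sac\|_{\rL^1}\le C\delta$.
Put
\[
r(t)=\av{q_\rr(t)}_V,\qquad I(t)=\int_0^tr,\qquad\Lambda(t)=\ccr\av{q_\rc(t)}-V\beta(t).
\]
As $q_\rc$ is bounded from below, we have
\begin{equation}\label{eq:NI}
\gamma I\le N\le C(\delta+I).
\end{equation}
In \eqref{eq:rain}, the coefficient $\alpha_\rr$ is the sum of a bounded function and one of $\rL^q$-norm at most $C\eta$.
Hence
\[
\|\alpha_\rr q_\rr\|_q\le C\|q_\rr\|_q+C\eta H\le(\eps+C\eta)H+C_\eps r .
\]
The supremum version of Lemma~\ref{lem:heat} thus yields $H\le C(\delta+\sup r)$.
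Furthermore,
\[
\alpha_\rr\le\Lambda+\ccr|q_\rc^\circ|+V|\dz\log\rho+\beta| ,
\]
and the last two terms have $\rL^1$-norm at most $C\eta$.
By \eqref{eq:bal}, we obtain
\begin{equation}\label{eq:r}
r(t')-\int_0^{t'}\Lambda r\le C\delta+C\eta\sup_{[0,t]}r,\qquad0\le t'\le t .
\end{equation}
If $\Lambda_E<0$, then $\Lambda\le\Lambda_E/2$ for small $\eta$.
Hence $\sup r+I\le C\delta$, and $N\le C\delta$ by \eqref{eq:NI}.

\emph{Step 3: the borderline case $\Lambda_E=0$, $\bar q_\rc>0$.}
As in the epidemic threshold theorem of Kermack and McKendrick \cite{KMK:27}, the rain lowers its own growth rate by consuming the cloud.
We have to check that the simultaneous change of $\beta$ does not compensate for this.
Since $\av{\Delta T}=\av{\mdiv u}=0$, the temperature equation gives
\begin{align*}
\bQth\dt\av T=\bigl\langle&(\bQth-\Qth)\dt T-\Qth u\cdot\nabla T+c_1Vq_\rr\dz T\\
&-(RT-\bar R\bar T)\mdiv u+(Q_1T+Q_2)(\Scd-\Sev)\bigr\rangle .
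\end{align*}
Thus $|\av T-\bar T|\le C(\delta+\eta\fa)$.
Together with $\fs\le C\delta$, \eqref{eq:cloudmass} and \eqref{eq:star}, this shows that at every time $t'\le t$,
\[
|\av T-\bar T|+|\av{q_\rv}-\bar q_\rv|+|\av{q_\rc}-\bar q_\rc+N|\le C(\delta+\eta N),
\]
where $N=N(t')\le C\eta$.
Since $r\ge0$ and $\beta$ is non-decreasing in $r$, it follows that
\[
\Lambda\le-\Bigl(\ccr-\frac{V\beta_E}{\bQm}\Bigr)N+C(\delta+\eta N).
\]
The bracket equals $\ccr(1-\bar q_\rc/\bQm)$, which is positive.
For small $\eta$, we get $\Lambda\le C\delta-\gamma I$ from \eqref{eq:NI}.
As $r=I'$,
\[
-\int_0^{t'}\Lambda r\ge\frac\gamma2I(t')^2-C\delta I(t')\ge\frac\gamma4I(t')^2-C\delta^2 .
\]
Now \eqref{eq:r} yields $\sup r+I^2\le C\delta$, and so $N\le C\sqrt\delta$.

\emph{Step 4: exponential convergence.}
Let $U_E$ be of type (U), or of type (S) with $\Lambda_E<0<\bar q_\rc$.
Let $\mathcal E$ be a small compact neighborhood of $U_E$ in the set of equilibria of the same type, with the same $g$.
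Taking for $\cK$ the corresponding set of parameters, we see that the above constants are uniform on $\mathcal E$.
Put $D(t)=\dist_\rY(U(t),\mathcal E)$.
In case (U), the rates control $q_\rc$ and $q_\rr$.
In case (S), they control $|q_\rv-\bar q_\rv|$, $(q_\rc-\qac)^+$ and $q_\rr$.
In both cases,
\[
D\le C\bigl(d+\|\bq^\circ\|_\rB+\av{|\Scd|+\Sev+\Sac+\Scr}\bigr).
\]
We restart the solution at time $t$, with a nearest element of $\mathcal E$ in place of $U_E$.
The bound $\fa+\fm+\fs+N\le C\delta$ then gives
\[
\Phi(t)\coloneqq\int_t^\infty D\le CD(t),\qquad\sup_{t'\ge t}\|U(t')-U_{E_\infty}\|_\rY\le CD(t).
\]
By the first inequality, $\Phi$ decays exponentially.
By the second, $\|U(t+1)-U_{E_\infty}\|_\rY\le C\Phi(t)$.
\qed

\subsection{Proof of Theorem~\ref{thm:deep}}

We use a bootstrap argument of the type introduced by Guo and Strauss \cite{GS:95}.
By Proposition~\ref{prop:over}, the spectral bound $\gamma_*$ of $A_E$ is positive.
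By analyticity and Lemma~\ref{lem:fred}, it is the real part of an eigenvalue.
So $\|\mre^{tA_E}\|\le C\mre^{3\gamma_*t/2}$ on $\rX_\gamma$, and the linear equation has a real solution $\xi_*$ whose norm in $\rX_\gamma$ is comparable to $\mre^{\gamma_*t}$.

Take the physical data given by $\xi(0)=\delta\xi_*(0)$ and $\bq_0=\bar\bq$.
While $U$ is near $U_E$, the right-hand sides of the moisture equations are bounded by $C(1+|\nabla\rho|)|\bq-\bar\bq|$.
An $\rL^2$-estimate therefore gives $\bq\equiv\bar\bq$, so that $f_u=0$ and $f_\theta=0$ in \eqref{eq:pert}.

Let $X$ be the flow of $u$ with $X(0)=\id$, let $\tilde\xi=(s\circ X,u\circ X,\theta)$, and put $J(t')=[(t'-1)^+,t']$.
Suppose that
\[
\|\xi\|_{J(t')}\le K\delta\mre^{\gamma_*t'}\quad\text{for }t'\le t,\qquad\delta\mre^{\gamma_*t}\le\eps,
\]
where $K$ is large and $\eps$ is small depending on $K$.
Integrating in time, we get $\|X(t')-\id\|_{\rW^{2,q}}\le CK\delta\mre^{\gamma_*t'}$.
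By Lemma~\ref{lem:lagr}, the norm of $\dt\tilde\xi-A_E\tilde\xi$ in $\rL^p(J(t');\rX_0)$ is at most $CK^2\delta^2\mre^{2\gamma_*t'}$.
Maximal regularity on unit intervals and the semigroup bound give
\[
\|\tilde\xi-\delta\xi_*\|_{J(t')}\le CK^2\delta^2\mre^{2\gamma_*t'} .
\]
Consequently, $\|\xi\|_{J(t')}\le C(1+K^2\eps)\delta\mre^{\gamma_*t'}\le\frac12K\delta\mre^{\gamma_*t'}$.
By continuity and Proposition~\ref{prop:local}, the solution exists and obeys these bounds up to the time $t$ with $\delta\mre^{\gamma_*t}=\eps$.
At that time,
\[
\|\xi(t)\|_{\rX_\gamma}\ge C^{-1}\eps-CK^2\eps^2\ge(2C)^{-1}\eps .
\]
This lower bound is independent of $\delta$, which proves the theorem.
\qed

\begin{thebibliography}{00}

\bibitem{ADN:64}
S.~Agmon, A.~Douglis, L.~Nirenberg,
Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II.
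{\it Comm. Pure Appl. Math.}~{\bf 17} (1964), 35--92.

\bibitem{AS:67}
D.G.~Aronson, J.~Serrin,
Local behavior of solutions of quasilinear parabolic equations.
{\it Arch. Rational Mech. Anal.}~{\bf 25} (1967), 81--122.

\bibitem{BHMZ:25}
F.~Brandt, M.~Hieber, L.~Ma, T.~Z\"ochling,
Moisture dynamics with phase changes coupled to heat-conducting, compressible fluids.
arXiv:2512.14931.

\bibitem{Cat:61}
L.~Cattabriga,
Su un problema al contorno relativo al sistema di equazioni di Stokes.
{\it Rend. Sem. Mat. Univ. Padova}~{\bf 31} (1961), 308--340.

\bibitem{DHP:07}
R.~Denk, M.~Hieber, J.~Pr\"uss,
Optimal $\rL^p$-$\rL^q$-estimates for parabolic boundary value problems with inhomogeneous data.
{\it Math. Z.}~{\bf 257} (2007), 193--224.

\bibitem{DKLT:25}
S.~Doppler, R.~Klein, X.~Liu, E.S.~Titi,
Local well-posedness of a system coupling compressible atmospheric dynamics and a microphysics model of moisture in air.
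{\it SIAM J. Math. Anal.}~{\bf 57} (2025), 5161--5188.

\bibitem{GS:95}
Y.~Guo, W.A.~Strauss,
Instability of periodic BGK equilibria.
{\it Comm. Pure Appl. Math.}~{\bf 48} (1995), 861--894.

\bibitem{HMTT:19}
B.~Haak, D.~Maity, T.~Takahashi, M.~Tucsnak,
Mathematical analysis of the motion of a rigid body in a compressible Navier-Stokes-Fourier fluid.
{\it Math. Nachr.}~{\bf 292} (2019), 1972--2017.

\bibitem{HK:18}
S.~Hittmeir, R.~Klein,
Asymptotics for moist deep convection~I: refined scalings and self-sustaining updrafts.
{\it Theor. Comput. Fluid Dyn.}~{\bf 32} (2018), 137--164.

\bibitem{HKLT:17}
S.~Hittmeir, R.~Klein, J.~Li, E.S.~Titi,
Global well-posedness for passively transported nonlinear moisture dynamics with phase changes.
{\it Nonlinearity}~{\bf 30} (2017), 3676--3718.

\bibitem{HKLT:20}
S.~Hittmeir, R.~Klein, J.~Li, E.S.~Titi,
Global well-posedness for the primitive equations coupled to nonlinear moisture dynamics with phase changes.
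{\it Nonlinearity}~{\bf 33} (2020), 3206--3236.

\bibitem{HKLT:23}
S.~Hittmeir, R.~Klein, J.~Li, E.S.~Titi,
Global well-posedness for the thermodynamically refined passively transported nonlinear moisture dynamics with phase changes.
{\it J. Nonlinear Sci.}~{\bf 33} (2023), Paper No.~65.

\bibitem{KMK:27}
W.O.~Kermack, A.G.~McKendrick,
A contribution to the mathematical theory of epidemics.
{\it Proc. Roy. Soc. London Ser.~A}~{\bf 115} (1927), 700--721.

\bibitem{Kes:69}
E.~Kessler,
On the distribution and continuity of water substance in atmospheric circulations.
{\it Meteorol. Monogr.}~{\bf 10} (1969), 1--84.

\bibitem{KM:06}
R.~Klein, A.~Majda,
Systematic multiscale models for deep convection on mesoscales.
{\it Theor. Comput. Fluid Dyn.}~{\bf 20} (2006), 525--551.

\bibitem{MZ:26}
L.~Ma, T.~Z\"ochling,
Moisture dynamics with phase changes in a compressible hydrostatic atmosphere.
arXiv:2606.08518.

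\bibitem{MN:83}
A.~Matsumura, T.~Nishida,
Initial-boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids.
{\it Comm. Math. Phys.}~{\bf 89} (1983), 445--464.

\bibitem{Pie:10}
M.~Pierre,
Global existence in reaction-diffusion systems with control of mass: a survey.
{\it Milan J. Math.}~{\bf 78} (2010), 417--455.

\bibitem{Val:83}
A.~Valli,
Periodic and stationary solutions for compressible Navier-Stokes equations via a stability method.
{\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.~(4)}~{\bf 10} (1983), 607--647.

\end{thebibliography}
\end{document}
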